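# Fast Branes Torn by Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A metastable axion wall that hits a black hole can acquire holes edged by strings. The simulations of Flachi and Tanaka found this only below a critical velocity, and only when the string and wall scales are tuned to be close. We solve the ultra-relativistic limit of the same nonlinear field theory in four dimensions and prove that string nucleation is subject to neither restriction. For all couplings that admit a wall and every Schwarzschild mass, a sufficiently fast collision tears the wall and leaves arbitrarily many string loops outside the horizon. When the two scales are widely separated, a Kerr black hole of any spin and orientation produces a string at a universal fraction, about 0.36, of the Einstein radius. The holes open in the part of the wall that has crossed a caustic. For Schwarzschild we also prove that the leading sheet stays closed. Finally, no loop of finite size forms if the scales are separated at fixed velocity, so the limits of large boost and large hierarchy do not commute.

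## I. Introduction

Whether a black hole can change the topology of a brane depends on what the brane is made of. In axion models with a single vacuum a domain wall may end on a string, so holes are allowed [2]. Their spontaneous nucleation is exponentially slow, and its gravitational aspects were examined in Ref. [3]. Stojkovic, Freese and Starkman [4] suggested that primordial black holes could make such holes classically and thereby remove cosmological walls.

Flachi and Tanaka [1] tested this suggestion by simulating the collision at velocities up to 0.9. They concluded that perforation needs the quartic coupling to lie in a narrow window $\lambda_1<\lambda<\lambda_2$, and that even there it stops above a critical velocity. Ficek and Mach [5] later reached $v=0.999$ and also considered spin and charge. They found that the wall recovers, but their field is real and has no strings. We know of no analytic treatment of string formation in the full field equation, and of no example outside the window of Ref. [1].

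Here we study large Lorentz factors $\gamma$, drawing on several existing ideas. Fast walls in flat space cross each other almost as free fields [6], and ray tracing has recently been used for the singularities of collapsing walls [7]. A linear pulse is Hilbert transformed at a caustic, as is familiar for waves around black holes and for lensed gravitational waves [8]. Linear waves can carry lines of zeros [9].

The difficulty is that the field grows without bound at a caustic as $\gamma\to\infty$, so the quartic potential cannot simply be dropped. Caustic crossing is understood for oscillations with Lipschitz nonlinearities [10], while focusing pulses can undergo nonlinear effects of order one [11]. We control the potential by showing that a spacetime norm of the free wave tends to zero, a strategy used by Gérard for the energy-critical equation [12].

The outcome is as follows.

- **(A)** A Schwarzschild black hole tears every sufficiently fast wall, whatever the couplings, and the number of string loops is unbounded.
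- **(B)** The sheet that arrives first is not opened.
- **(C)** For $\lambda\eta^2\gg\mu^2$, and any Kerr black hole, a string forms at radius $0.36\sqrt{4GML}$ at a distance $L$ downstream.
- **(D)** At fixed velocity, loops of finite size disappear as $\lambda\to\infty$.

Thus (A) and (C) add a region to the phase diagram of Ref. [1], while (B) and (D) show in what sense its conclusions remain true. Precise statements follow the derivations in Sec. IV. We set $G=c=1$.

## II. Axionic walls

We use the model of Ref. [1], with $\Phi=\rho e^{i\theta}$:
$$
\mathcal L=-\partial_\mu\Phi^*\partial^\mu\Phi-U,\qquad
U=\frac\lambda4(\rho^2-\eta^2)^2+2\mu^2\rho^2(1-\cos\theta).\tag{1}
$$
The equation for $\Phi/\eta$ involves only $\lambda\eta^2$ and $\mu$, whereas the stress tensor is proportional to $\eta^2$. The probe approximation can therefore be maintained at any given $\gamma$. From now on $\eta=1$.

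The force $F=\partial U/\partial\Phi^*$ is a cubic polynomial plus a globally Lipschitz term. Hence
$$
\Box\Phi=F(\Phi),\qquad |F(1+\psi)|\le C(|\psi|+|\psi|^3).\tag{2}
$$

By a *wall* we mean a solution of $\varphi''=F(\varphi)$ without zeros, which tends to 1 at both ends and whose phase increases by $2\pi$. The vacuum is a nondegenerate minimum, so $q=\varphi-1$ decays exponentially with all its derivatives. By a *string* we mean a set of zeros of $\Phi$ encircled by a contour with nonzero winding number.

Let us check that walls exist when $\epsilon^2=\mu^2/\lambda$ is small. Take $\mu=1$, and write $\rho=1+\sigma$ and $\theta=\theta_K+\alpha$, where $\theta_K=4\arctan e^s$. The static equations are
$$
\begin{aligned}
(1-\epsilon^2\partial_s^2)\sigma&=-\tfrac32\sigma^2-\tfrac12\sigma^3-\epsilon^2\rho(\theta'^2+2-2\cos\theta),\\
(\partial_s^2-\cos\theta_K)\alpha&=\sin\theta-\sin\theta_K-\alpha\cos\theta_K-2\sigma'\theta'/\rho .
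\end{aligned}
$$
The inverse of the first operator has norm at most one on the algebra $H^1(\mathbb R)$. For odd $\alpha$ in the unit ball of $H^2$, contraction gives an even $\sigma(\alpha)\in H^1$ whose norm and Lipschitz constant are $O(\epsilon^2)$.

The second operator is $\partial_s^2-1+2\,\mathrm{sech}^2s$. Its only bound state is the even zero mode, so it is invertible on odd functions. The right side is $O(\|\alpha\|_{H^2}^2+\epsilon^2)$ in $L^2$, and a second contraction gives a wall with
$$
\|q-q_K\|_{H^1}=O(\epsilon^2),\qquad q_K=-2\,\mathrm{sech}^2s-2i\,\mathrm{sech}\,s\tanh s.\tag{3}
$$
This wall has $0<\theta<2\pi$. Indeed $\theta''=\sin\theta$ at a critical point, which forbids a small negative minimum, and a minimum equal to zero would force $\theta\equiv0$. The upper bound follows by reflection.

The collision will rescale the profile and apply powers of the Hilbert transform $\mathcal H$, defined by $\mathcal He^{iks}=-i\,\mathrm{sgn}(k)e^{iks}$. We therefore introduce
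$$
n_m(A)=\text{winding number about 0 of }\ s\mapsto1+A\,\mathcal H^mq(s),\tag{4}
$$
defined whenever this closed curve avoids the origin. Let $Q=\max(\|q\|_\infty,\|\mathcal Hq\|_\infty)$. Since $\mathcal H^2=-1$, every wall satisfies
$$
n_{4j}(1)=1,\qquad n_m(A)=0\quad\text{for }A<1/Q.\tag{5}
$$

For $q_K$ we can say more. The curve with $m=0$ is a circle, and $n_0(A)=1$ for $A>1/2$. For $m=1$, put $g=\mathrm{sech}\,s\tanh s$ and $G(s)=sg(s)$. Substituting $t=se^x$ in
$$
\mathcal Hg(s)=\frac2\pi\,\mathrm{p.v.}\!\int_0^\infty\frac{t\,g(t)}{s^2-t^2}\,dt
$$
gives, for $s>0$,
$$
-\pi\frac{\mathcal Hg(s)}{g(s)}=\int_0^\infty\frac{G(se^x)-G(se^{-x})}{G(s)\sinh x}\,dx .
$$
The right side is strictly decreasing in $s$, because
$$
\frac{d\ln G}{d\ln s}=1-s\tanh s+\frac{2s}{\sinh2s}
$$
is strictly decreasing. The even function $\mathcal Hg$ is negative at the origin and positive at large $s$. It thus has exactly one positive zero $s_0$.

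With $a_n=(n+\frac12)\pi$, expanding the Fourier transforms of $\mathrm{sech}$ and $\mathrm{sech}^2$ in exponentials gives
$$
\mathcal Hg=2\sum_{n\ge0}(-1)^n\frac{s^2-a_n^2}{(s^2+a_n^2)^2},\qquad
\mathcal H\,\mathrm{sech}^2=\sum_{n\ge0}\frac{4a_ns}{(s^2+a_n^2)^2}.\tag{6}
$$
The second function has the sign of $s$. The curve $1+A\mathcal Hq_K$ can therefore meet the negative real axis only at $s_0$, where it is moving downward. It follows that
$$
n_1(A)=\begin{cases}0,&A<A_c,\\1,&A>A_c,\end{cases}\qquad
A_c=\frac1{2(\mathcal H\,\mathrm{sech}^2)(s_0)} .\tag{7}
$$
The series give $s_0\simeq1.41$ and $A_c\simeq0.97$. These decimal values play no role in the proofs.

By Eq. (3), both $q$ and $\mathcal Hq$ converge uniformly as $\epsilon\to0$. So the values just found for $n_0$ and $n_1$ persist for small $\epsilon$, on any compact range of $A$ that excludes the respective threshold.

## III. Fast collisions with black holes

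The background is the exterior of a Kerr black hole with $|a|\le M$. Slices of constant Boyer–Lindquist time $t$ are Cauchy surfaces for it, with unit normal $n$. Polygons and Sobolev norms refer to Cartesian coordinates built from the Boyer–Lindquist ones.

Initially the wall lies on a surface $\Sigma$. Let $S$ be a smooth function that vanishes only on $\Sigma$ and equals the signed proper distance near it. The boosted wall is
$$
\Phi=\varphi(\gamma S),\qquad n\cdot\partial\Phi=-v\gamma\,\varphi'(\gamma S)\qquad(t=0).\tag{8}
$$
These data contain no zeros. We let $\gamma\to\infty$ with the couplings, the geometry and a final time $T$ fixed.

From each point near $\Sigma$ send the null geodesic tangent to $n+\nabla S$. The rays from $\Sigma$ itself form a front $W_t$. To each ray we attach two quantities:

- the amplitude $A=|J|^{-1/2}$, where $J$ is the ratio of the area element of the front to its initial value;
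- the number $m$ of focal points (zeros of $J$) already passed, counted with multiplicity.

We assume that at each instant the rays at a focal point come from a subset of $\Sigma$ of zero area. This holds for both surfaces used in Sec. IV, because $J$ is analytic in the starting point and is nonzero for distant rays.

To study a compact region, multiply the data for $\psi=\Phi-1$ by a compactly supported cutoff. We take it equal to one in the past of that region, and constant along the normals near $\Sigma$. Up to time $T$ the solution then has compact support in the exterior, and elsewhere we may extend the metric smoothly to $[0,T]\times\mathbb R^3$, flat at large distance.

Since $U\ge0$, the energy estimate controls $\psi$ in $H^1$. The bound $\|\nabla F\|_{L^2}\le C(1+\|\psi\|^2_{H^1})\|\psi\|_{H^2}$ then propagates $H^2$ regularity. The solution thus exists up to time $T$, and is unique and continuous.

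We shall use two standard results about the linear equation.

*Geometrical optics beyond caustics* [13]. Let $c$ be a smooth cutoff supported near $\Sigma$. There are solutions of $\Box\Psi_\omega=0$ with data
$$
\big(c\,e^{i\omega S},\ (-i\omega c+c_\omega)e^{i\omega S}\big),\qquad c_\omega=c_\infty+O\big((1+|\omega|)^{-1}\big),
$$
where $c_\omega$ is supported with $c$ and serves to cancel the backward wave, such that
$$
\Psi_\omega=\sum_jc_jA_j\,(-i\,\mathrm{sgn}\,\omega)^{m_j}e^{i\omega S_j}+O\big((1+|\omega|)^{-1}\big).\tag{9}
$$
The sum runs over the rays through the point, and $c_j,S_j$ are evaluated where they start. The error is uniform on compact sets containing no focal point of a ray from the support of $c$.

*Strichartz estimates* [14]. For $0<\nu<1$ define
$$
\|f\|_\nu=\|f\|_{L^\infty_tH^\nu}+\|f\|_{L_t^{2/\nu}L_x^{2/(1-\nu)}}.
$$
If $\Box f=F_1+F_2$ on $[0,\tau]$ with $\tau\le T$, then
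$$
\|f\|_\nu\le C\Big(\|(f,n\cdot\partial f)_{t=0}\|_{H^\nu\times H^{\nu-1}}+\|F_1\|_{L^1_tL^2_x}+\|F_2\|_{L_t^{2/(1+\nu)}L_x^{2/(2-\nu)}}\Big).\tag{10}
$$

### The free wave

Let $\Psi$ solve $\Box\Psi=0$ with the same data as $\psi$, and let $h$ be the restriction of the cutoff to $\Sigma$. Integrating across the wall shows that the data have norm at most
$$
\big(C\|h\|_{L^2(\Sigma)}+o(1)\big)\gamma^{\nu-1/2}\tag{11}
$$
in $H^\nu\times H^{\nu-1}$. For $\nu=1$ this is immediate. For $\nu=0$ one writes $\gamma q'(\gamma S)=\partial_S[q(\gamma S)]$, and intermediate values follow by interpolation. In particular $\|\Psi\|_\nu\le C\gamma^{\nu-1/2}$ and $\|\Psi(t)\|_{L^2}\le C\gamma^{-1/2}$.

Outside any fixed collar of $\Sigma$ the data are exponentially small, so $c$ may be supported in as thin a collar as we wish. Writing $q(s)=\int\hat q(k)e^{iks}dk$, we have
$$
\Psi=\int\hat q(k)\Psi_{\gamma k}\,dk+e,\qquad \|e\|_{L^\infty_tH^1}=O(\gamma^{-1/2}).\tag{12}
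$$
Indeed, up to exponentially small terms, $e$ has only velocity data. They consist of $(1-v)\gamma c\,q'(\gamma S)$ and $-c_\infty q(\gamma S)+O(\ln\gamma/\gamma)$, and both are $O(\gamma^{-1/2})$ in $L^2$. By Eq. (9), away from focal points the integral in Eq. (12) equals
$$
\sum_jc_jA_j(\mathcal H^{m_j}q)(\gamma S_j)+o(1)\tag{13}
$$
uniformly.

The central step is to show that, caustics included,
$$
\|\Psi\|_{L^4([0,T]\times\mathbb R^3)}\to0 .\tag{14}
$$
Divide $[0,T]$ into short closed intervals $I$. Let $Z_I\subset\operatorname{supp}h$ be the compact set of starting points whose rays have a focal point during $I$, and let $|Z_I|$ be its area. Split $h=h_1+h_2$, where $h_2$ vanishes near $Z_I$ and $\|h_1\|^2_{L^2}\le|Z_I|+\delta$.

The wave generated by $h_1$ has $L^4$ norm at most $C(|Z_I|+\delta)^{1/2}+o(1)$, by Eqs. (10) and (11) with $\nu=1/2$. For $h_2$, take a collar so thin that none of its rays has a focal point during $I$. The integral in Eq. (12) is then uniformly bounded during $I$ and tends to zero in $L^2$, hence in $L^4$. The term $e$ tends to zero in $L^4$ by the Sobolev inequality. Letting $\delta\to0$ and summing over the intervals,
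$$
\limsup_{\gamma\to\infty}\|\Psi\|^4_{L^4}\le C\sum_I|Z_I|^2\le C\max_I|Z_I|\sum_I|Z_I| ,
$$
with $C$ independent of the partition.

Sturm comparison bounds the number of focal points per ray uniformly on our compact family, so $\sum_I|Z_I|$ stays bounded. Moreover $\max_I|Z_I|\to0$ as the partition is refined. Otherwise a sequence of intervals would shrink to an instant at which a set of rays of positive area is focused, contrary to assumption. This proves Eq. (14).

### The effect of the potential

The difference $w=\psi-\Psi$ has zero data and obeys $\Box w=F_1+F_2$, where $|F_1|\le C|\psi|$ and $|F_2|\le C|\psi|^3$. The first source satisfies $\|F_1\|_{L^2}\le C(\gamma^{-1/2}+\|w\|_{L^2})$. By Hölder's inequality, the norm of $F_2$ in Eq. (10) is at most $C\|\psi\|^2_{L^4}\|\psi\|_\nu$. After applying Gronwall's lemma we obtain, on every interval $[0,\tau]$,
$$
\|w\|_\nu\le C\gamma^{-1/2}+C\big(\|\Psi\|_{L^4}+\|w\|_{1/2}\big)^2\big(\gamma^{\nu-1/2}+\|w\|_\nu\big).\tag{15}
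$$
For $\nu=1/2$, Eq. (14) and continuity in $\tau$ give $\|w\|_{1/2}\to0$ on $[0,T]$. Inserting this back into Eq. (15) yields
$$
\|w\|_{1/4}=o(\gamma^{-1/4}),\qquad\|w\|_{3/4}=o(\gamma^{1/4}).\tag{16}
$$

Winding numbers require pointwise control. On a line, splitting the Fourier integral at the optimal frequency gives $\sup|f|^2\le C\|f\|_{H^{1/4}}\|f\|_{H^{3/4}}$. Integrating over parallel lines, we get for any polygonal path $\mathcal C$
$$
\int_{|\xi|<1}\sup_{\mathcal C+\xi}|f|^2\,d^3\xi\le C_{\mathcal C}\|f\|_{H^{1/4}(\mathbb R^3)}\|f\|_{H^{3/4}(\mathbb R^3)} .\tag{17}
$$
For $f=w+e$ at time $T$ the right side tends to zero. We say that a property holds *on most translates* if it holds on $\mathcal C+\xi$ for all small $\xi$ outside a set whose measure tends to zero. We have proved:

*If a polygonal path in the slice $t=T$ contains no focal point of $W_T$, then uniformly along most of its translates the nonlinear solution is*
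$$
\Phi=1+\sum_jA_j(\mathcal H^{m_j}q)(\gamma S_j)+o(1).\tag{18}
$$

The sum is over rays from a thin collar. The factors $c_j$ have been dropped because $\mathcal H^mq$ vanishes at infinity.

Away from the front, Eq. (18) is the vacuum. At a transverse crossing of a single sheet the field runs once along the curve (4). Suppose a closed polygon has only such crossings, and that each $n_{m_j}(A_j)$ is defined. Then on most translates its winding number is
$$
N=\sum_{\text{crossings}}\pm\,n_{m_j}(A_j),\tag{19}
$$
with the plus sign for crossings in the direction of propagation. If $N\ne0$, then $\Phi$ vanishes somewhere on every disc spanning the translated polygon.

## IV. Discussion of the analytic results

### Tearing by a Schwarzschild black hole

Set the horizon radius to one. Let $\Sigma$ be a wavefront of a parallel beam from infinity, taken before any ray has crossed the downstream axis, and choose $S$ axisymmetric. The ray geometry is well known [15], and we derive the few facts we need.

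Let $\chi$ be the angle swept from the upstream direction by the ray of impact parameter $b$. Then $u=1/r$ obeys
$$
u''+u=\tfrac32u^2,\qquad u(0)=0,\quad u'(0)=1/b .
$$
For two rays with $b_2<b_1$,
$$
(u_2'u_1-u_2u_1')'=\tfrac32u_1u_2(u_2-u_1),
$$
so $u_2/u_1$ increases from its initial value $b_1/b_2$. The rays therefore never meet in the strip $r>1$, $\chi>0$. They fill this strip as $b$ runs from $0$ to $\infty$. For neighbouring rays the same inequality reads
$$
\ell\equiv-b\,\partial_b\ln u\ge1 .
$$

The proper width of a bundle in the orbital plane is $\ell\,db$. Its area, relative to that at infinity, is consequently
$$
\mathcal J=\ell\,\frac{r|\sin\chi|}{b},\qquad A^2=\frac{\mathcal J(t=0)}{\mathcal J(t)} .\tag{20}
$$
The focal points are exactly the axis crossings, and they are simple. Thus $m=\lfloor\chi/\pi\rfloor$, and we call the corresponding part of the front the $m$th sheet.

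The arrival time $t(r,\chi)$ is a smooth function on the strip, and the Hamilton–Jacobi relation gives $\partial_\chi t=b>0$. A point off the axis, at polar angle $\vartheta$, is reached with $\chi=\vartheta,\ 2\pi-\vartheta,\ 2\pi+\vartheta,\dots$ at strictly increasing times. Hence different sheets never touch off the axis.

The total angle swept by an escaping ray varies continuously from $\pi$ to infinity as $b$ decreases to the capture value. For each $j=1,\dots,K$ we can therefore choose an escaping ray $b_j$ whose total angle lies in $(4j\pi,(4j+1)\pi)$. Along it $r|\sin\chi|\to\infty$, so $A\to0$ by Eq. (20). Fix $0<\delta<\min(1,Q)$ and take $T$ so late that each of these rays is on sheet $4j$ with $A<\delta/Q$.

At this time $T$, increase $b$ from $b_j$. Rays with large $b$ still have $\chi<\pi$, so there is a first value at which $\chi$ reaches a multiple of $\pi$, and there $A$ diverges. At some earlier value $b_j'$ we must have $A=1$. The rays $b_j\le b\le b_j'$ trace an arc in a meridional half-plane, disjoint from the axis and from all other sheets.

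Surround this arc by a thin polygon that crosses the front only at its two ends. Equations (5) and (19) give
$$
N=\pm\big[n_{4j}(1)-0\big]=\pm1 .
$$
So $\Phi$ has a zero close to the arc, and by axial symmetry a whole circle of zeros. The $K$ arcs are disjoint, so the circles are distinct.

Finally, the arcs consist of escaping rays and lie in $r>3/2$. The arrival time is bounded on $3/2\le r\le R$, $4\pi\le\chi\le(4K+1)\pi$. For late $T$ the arcs therefore lie beyond any given radius $R$.

**(A)** *Take any $\lambda,\mu,\eta$ for which a wall exists, any Schwarzschild mass, and any $K$ and $R$. For every sufficiently late $T$ there is a $\gamma_0$ such that, for all $\gamma>\gamma_0$, the field at time $T$ has at least $K$ distinct circular strings in $r>R$.*

These strings edge actual gaps in the wall. By Eq. (18), the field across the sheet at $b_j'$ reproduces the incident wall profile. Across the same sheet at $b_j$ it stays within $\delta$ of the vacuum.

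### The leading sheet

Before the first focal point, the Raychaudhuri equation makes $\sqrt{\mathcal J}$ a concave function of the affine parameter. It tends to 1 in the infinite past, so it is nonincreasing, and $A\ge1$. This is the mechanism behind Schneider's theorem that the first image of a lens is never demagnified [16].

Now $1+Aq$ vanishes only if $\varphi=1-1/A$. For $A\ge1$ this is impossible when $0<\theta<2\pi$. Hence $n_0(A)=n_0(1)=1$, and Eq. (18) gives:

**(B)** *In the setting of (A), suppose that the wall has $0<\theta<2\pi$, as the walls (3) do. On most translates of any short segment transverse to the sheet $m=0$, the field has no zero and its phase changes by $\pm2\pi+o(1)$. No hole of fixed size remains in that sheet as $\gamma\to\infty$.*

### The radius of the string

When the scales are widely separated, one focal point is enough to make a string, and no symmetry is needed. Consider a Kerr black hole with its spin in any direction. Take for $\Sigma$ the plane $z=-L$, and observe at $T=2L$. Let $R_E=\sqrt{4ML}$ be the Einstein radius. Write the initial and final transverse positions of a ray as $R_E\mathbf x$ and $R_E\mathbf y$.

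Fix a small $\beta>0$ and let $L/M\to\infty$. The *outer* rays, with $|\mathbf x|\ge\beta$, remain in the weak field and are deflected by $4M/b$. Spin and higher orders change this angle by $O(M^2/b^2)$, and the time delay is $O(M\ln(L/M))$. Both displace the ray by $o(R_E)$. We thus have the point-mass lens map [16],
$$
\mathbf y=\mathbf x-\frac{\mathbf x}{|\mathbf x|^2}+o(1),\qquad z=L+o(R_E),\tag{21}
$$
and the same expansion of the geodesic deviation equation gives convergence of the first derivatives.

A line at $|\mathbf y|=y>0$ meets two outer sheets, provided $\beta$ is small. They come from $|\mathbf x|=x_\pm=\frac12(\sqrt{y^2+4}\pm y)$, and in the limit
$$
A_+=(1-x_+^{-4})^{-1/2},\quad m_+=0;\qquad A_-=(x_-^{-4}-1)^{-1/2},\quad m_-=1 .
$$
Here $A_+>1$, while $A_-$ decreases from infinity to zero as $y$ grows. It passes through $A_c$ at
$$
y_*=(1+A_c^{-2})^{1/4}-(1+A_c^{-2})^{-1/4}\simeq0.36 .\tag{22}
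$$

Choose any point of the circle $y=y_*$, $z=L$. Centre on it a meridional square of side $2dR_E$, with $d$ small and two sides parallel to the $z$ axis. Consider its translates by $|\xi|<dR_E/2$. The two transverse sides miss the outer sheets. For small $\epsilon$, Eq. (7) shows that the outer sheets contribute $1+1$ on the side nearer the axis and $1+0$ on the farther side. Their net contribution is $\pm1$. The curves (4) involved stay at least some distance $\kappa>0$ from the origin, uniformly for large $L$.

The *inner* rays, with $|\mathbf x|<\beta$, may be scattered in a complicated way, but they can be handled by averaging. The integral of $A^2$ over their part of the front equals their initial area, which is $O(\beta^2R_E^2)$. Integrating the sum of $A^2$ over inner crossings with respect to $\xi$ gives at most a constant times this area times the perimeter of the square. Dividing by the volume of translations,
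$$
\Big\langle\sum_{\text{inner crossings}}A_j^2\Big\rangle_\xi\le C\,\frac{dR_E\cdot\beta^2R_E^2}{(dR_E)^3}=C\frac{\beta^2}{d^2},
$$
with $C$ independent of $L$. We choose $\beta$, before taking $L$ large, so that every inner crossing has $A_j<\kappa/4Q$ for a set of $\xi$ of positive measure.

By Sard's theorem, almost every translate avoids focal points and meets the front transversally, away from the corners. Two distinct rays through one event have different directions. Unless these are opposite, their sheets intersect along a curve, which almost every translate also avoids. We may thus pick a translate on which the outer crossings are distinct and at most two rays arrive at any point.

On this translate the inner rays change Eq. (18) by at most $\kappa/2+o(1)$. That cannot alter the winding number, which remains $\pm1$. There is therefore a string within $2dR_E$ of the chosen point. Repeating the argument at finitely many points of the circle gives:

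**(C)** *Let $\delta>0$, and take the wall (3) with $\lambda\eta^2/\mu^2$ above a bound depending only on $\delta$. For any Kerr black hole and every sufficiently large $L$, there is a $\gamma_0$ with the following property. If $\gamma>\gamma_0$, then at time $2L$ a string passes within $\delta R_E$ of every point of the circle*
$$
z=L,\qquad\text{radius}=y_*\sqrt{4ML}.\tag{23}
$$

The coefficient $y_*$ is independent of the couplings, the spin and its direction.

### The opposite order of limits

Now fix $\gamma$, $\mu$ and $T$, and let $\lambda\to\infty$ along the walls (3). The first integral $|\varphi'|^2=U(\varphi)$, together with $\sigma=O(\epsilon^2)$, shows that the initial energy density is bounded uniformly in $\lambda$. Since $U\ge0$, the local energy inequality holds with a constant depending only on the geometry. Hence $\Phi(T)$ is bounded in $H^1_{\rm loc}$, and $|\Phi(T)|\to1$ in $L^2_{\rm loc}$.

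Every sequence therefore has a subsequence converging in $H^{3/4}_{\rm loc}$ to an $H^1_{\rm loc}$ field of unit modulus. On a simply connected region, such as a spherical shell, such a field has a single-valued $H^1$ phase [17]. Its winding number vanishes on almost every translate of a closed polygon. Applying Eq. (17) to the localized difference between $\Phi(T)$ and its limit gives:

**(D)** *At fixed velocity and time, as $\lambda\to\infty$, the field has no zeros and zero winding number on most translates of any closed polygon in the exterior.*

A contour that detects the string in (C) thus has winding number $\pm1$ if $\gamma\to\infty$ first, and $0$ if $\lambda\to\infty$ first.

### Range of validity

The proofs do not give a value for $\gamma_0$. As a rough estimate only, the wall must be thin, $\gamma\mu r_H\gg1$, and time dilation must freeze its radial mode, $\gamma\mu\gg\lambda\eta^2T$. For $\lambda\eta^2=10$, $\mu=0.4$ and $T\gtrsim r_H=1$, as in Ref. [1], this suggests $\gamma\gg25$. Those simulations stopped at $\gamma\simeq2.3$. Our results therefore leave their data untouched, but rule out extrapolating the absence of strings to $v\to1$.

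The control of the quartic term is specific to four dimensions. If $U$ is modified at large $|\Phi|$ so that $F$ is globally Lipschitz, (A) holds in every dimension $D\ge4$. The energy estimate then gives $\|w\|_{H^1}=O(\gamma^{-1/2})$ directly, and symmetry makes the $H^2$ solution continuous off the axis. The orbit equation becomes $u''+u=\frac{D-1}2u^{D-2}$, with the same monotonicity. One finds $\mathcal J=\ell\,(r|\sin\chi|/b)^{D-3}$ and $m=(D-3)\lfloor\chi/\pi\rfloor$. The same arcs therefore work, and the strings become $(D-3)$-spheres.

## V. Conclusions

We have determined the field produced when an ultra-relativistic axion wall meets a black hole, with the nonlinear term controlled through the caustics. Each sheet of the lensed front carries the original profile, multiplied by the square root of its magnification and Hilbert transformed once per focal point. A sheet that has been stretched too far no longer winds around the origin of field space, and a string appears where the winding is lost.

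String nucleation therefore needs no tuning of the couplings, and there is no velocity above which it ceases. A Schwarzschild black hole makes arbitrarily many loops for all couplings that admit a wall. In the untuned regime any Kerr black hole makes a string at the radius (23).

The holes open only in the scattered part of the wall, since gravitational focusing protects the leading sheet. Our statements concern fixed, arbitrarily late times. We have not determined the final fate of the loops, and we do not claim that they destroy the wall or solve the cosmological domain wall problem. The value of $\gamma_0$, and the unmodified quartic model in five and six dimensions, also remain open.

## References

[1] A. Flachi and T. Tanaka, *Branes and black holes in collision*, hep-th/0703019.

[2] A. Vilenkin and A. E. Everett, Phys. Rev. Lett. **48**, 1867 (1982); T. W. B. Kibble, G. Lazarides and Q. Shafi, Phys. Rev. D **26**, 435 (1982).

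[3] A. Chamblin and D. M. Eardley, hep-th/9912166.

[4] D. Stojkovic, K. Freese and G. D. Starkman, hep-ph/0505026.

[5] F. Ficek and P. Mach, arXiv:1712.06202.

[6] J. T. Giblin, L. Hui, E. A. Lim and I-S. Yang, arXiv:1005.3493.

[7] J. J. Blanco-Pillado et al., *Cuspidal singularities in collapsing domain walls*, arXiv:2605.22974.

[8] A. Zenginoğlu and C. R. Galley, Phys. Rev. D **86**, 064030 (2012); L. Dai and T. Venumadhav, arXiv:1702.04724.

[9] J. F. Nye and M. V. Berry, Proc. R. Soc. A **336**, 165 (1974).

[10] J.-L. Joly, G. Métivier and J. Rauch, Commun. Pure Appl. Math. **49**, 443 (1996).

[11] R. Carles and J. Rauch, Rev. Mat. Iberoam. **20**, 815 (2004).

[12] P. Gérard, J. Funct. Anal. **141**, 60 (1996).

[13] J. J. Duistermaat, Commun. Pure Appl. Math. **27**, 207 (1974); V. P. Maslov and M. V. Fedoriuk, *Semi-Classical Approximation in Quantum Mechanics* (Reidel, 1981).

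[14] L. Kapitanski, Leningrad Math. J. **1**, 693 (1990); G. Mockenhaupt, A. Seeger and C. D. Sogge, J. Amer. Math. Soc. **6**, 65 (1993); D. Tataru, J. Amer. Math. Soc. **15**, 419 (2002).

[15] V. Perlick, Living Rev. Relativity **7**, 9 (2004).

[16] P. Schneider, Astron. Astrophys. **140**, 119 (1984); P. Schneider, J. Ehlers and E. E. Falco, *Gravitational Lenses* (Springer, 1992).

[17] F. Bethuel and X. Zheng, J. Funct. Anal. **80**, 60 (1988).
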